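\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,xcolor,fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\fin}{\operatorname{end}}
\newcommand{\des}{\mathsf{des}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\B}{\mathsf{B}}

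\begin{document}
\title{Pieri rules for the quantum $K$-theory of symplectic flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Pieri rule expands the product of a special Schubert class with an arbitrary one.
In quantum $K$-theory, such rules are known in type A and for cominuscule varieties.
We prove a cancellation-free Pieri rule for every flag variety $Sp_{2n}/P$ and the special classes of each of its tautological subbundles.
For the symplectic Grassmannians we prove a second rule, for the special classes of the quotient bundle.
This lifts the quantum Pieri rule of Buch, Kresch, and Tamvakis to $K$-theory.
Both rules come from identities in the torus-equivariant ring.
Our weights adapt those of Lewis and Marberg for shifted bar tableaux.
\end{abstract}

\tableofcontents

\section{Introduction}

This article solves the Pieri problem for the quantum $K$-theory of symplectic flag varieties.
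We begin by describing the rings and special classes in question.
We then state two equivariant multiplication formulas, and deduce from them a rule for Schubert structure constants that involves no cancellation.

\subsection{Symplectic flag varieties}

Write $[a,b]$ for an interval of integers and let $\langle n\rangle:=[-n,n]\setminus\{0\}$.
Give $\mathbb{C}^{2n}$ a basis $\{\mathsf{e}_c: c\in\langle n\rangle\}$ and a symplectic form pairing $\mathsf{e}_c$ with $\mathsf{e}_{-c}$.
Fix integers $n\geq m_1>\dots>m_d\geq 1$. Let $X$ be the variety of isotropic flags $U_d\subset\dots\subset U_1$ with $\dim U_p=m_p$, and let $\cU_p$ denote the tautological bundles.
Every flag variety of $Sp_{2n}$ other than a point has this form.

We call the elements of $\cC:=[-d,d]$ \defn{colors}.
A \defn{coloring} is an odd map $f:\langle n\rangle\to\cC$ such that $f(c)\leq -p$ for exactly $m_p$ values of $c$, for each $p\in[1,d]$.
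Colorings index the points of $X$ fixed by the diagonal torus $T$, through the rule $U_p=\operatorname{span}\{\mathsf{e}_c:f(c)\leq -p\}$.
Let $X^f$ be the closure of the orbit of this point under the Borel subgroup that stabilizes the flag generated by $\mathsf{e}_n,\mathsf{e}_{n-1},\dots,\mathsf{e}_{-n}$ in that order.
Write $\ell(f)$ for the codimension of $X^f$ and $\cO^f$ for the class of its structure sheaf.
The weakly increasing coloring $f_0$ has $\cO^{f_0}=1$.

Let $Y_c=Y_{-c}^{-1}$ be the character of $T$ on $\mathsf{e}_c$ and set $R:=\ZZ[Y_1^{\pm1},\dots,Y_n^{\pm1}]$.
The \defn{equivariant quantum $K$-theory ring} $(QK_T(X),\star)$ has basis $\{\cO^f\}$ over $R[Q_1,\dots,Q_d]$; polynomial coefficients suffice by \cite{ACT}.
Here $Q_p$ records the degree of $\cU_p^\vee$ on a curve, and $\deg$ of a monomial in these variables means the corresponding degree of $c_1(X)$.
Setting every $Y_c=1$ gives the ring $QK(X)$. We let
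\[
q_p:=Q_1Q_2\cdots Q_p\qquad\text{and}\qquad q_{-p}:=q_p^{-1}\qquad\text{for }p\in[0,d].
\]

\subsection{Special classes}

Let $t$ be an indeterminate and put $u:=t-1$. For a vector bundle $\cE$ of rank $N$, define
\[
E(\cE):=\sum_{j=0}^N t^j(-u)^{N-j}\,[\textstyle\bigwedge^j\cE].
\]
We consider two kinds of bundles, each with \defn{special Schubert classes} $\cO_1,\dots,\cO_N$.
Below, $H$ is the member of our fixed flag with the indicated dimension.
\begin{itemize}
\item If $\cE=\cU_k$ and $N=m_k$, then $\cO_i$ is the class of $\{\dim(U_k\cap H)\geq i\}$, where $\operatorname{codim}H=N-i+1$.
\item If $d=1$, $\cE=\cU_1^\perp$, and $N=2n-m_1$, then $\cO_i$ is the class of $\{U_1\cap H\neq0\}$, where $\dim H=N-i+1$. This bundle is dual to the tautological quotient bundle.
\end{itemize}
In both cases $\cO_i$ has codimension $i$. Proposition~\ref{base-prop} will show that in $QK(X)$ we have
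\begin{equation}\label{special-eq}
E(\cE)=1+\sum_{i=1}^N(-1)^i\,t\,u^{i-1}\,\cO_i .
\end{equation}

\subsection{A rule for tautological subbundles}

We write $A+p$ and $A-p$ for the result of adding or removing one element of a set.
If $F$ is a set of positive colors with $-F\subseteq A$ and $F\cap A=\varnothing$, then $A^F:=(A\setminus -F)\cup F$.

A \defn{carrier} is a nonempty proper subset $A\subset\cC$. Let $\gap(A):=\min(\cC\setminus A)$.
A color $p$ is \defn{low} for $A$ if $p<\gap(A)$. It is \defn{active} if $p=\gap(A)$ or $p>\max(A)$. Otherwise it is \defn{blocked}.

\begin{definition}\label{step-def}
A \defn{step} at $c\in\langle n\rangle$ acts on a pair $(f,A)$ consisting of an odd map $f:\langle n\rangle\to\cC$ and a carrier.
It \defn{reads} the color $p=f(c)$, which must not be blocked.
If $p$ is low, then the step \defn{writes} $p$ and changes nothing.
If $p$ is active, then the step writes some $r\in A+p$: it resets $f(\pm c):=\pm r$ and replaces $A$ by $A+p-r$.
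Given an initial segment $I\subset\cC$ with $|I|=|A|$, the \defn{weight} of the step is
\[
\begin{cases}
tY_c-u&\text{if $p$ is low},\\
tY_c&\text{if $p\in I$ is active and $r>p$},\\
u&\text{if $p\in I$ is active and $r\leq p$},\\
1&\text{if $p\notin I$}.
\end{cases}
\]
\end{definition}

\begin{definition}\label{sub-def}
Fix $k\in[1,d]$ and let $I:=[-d,-k]$. A \defn{$\cU_k$-path} $\pi$ from a coloring $f$ consists of the following choices.
\begin{itemize}
\item[(1)] Choose a carrier $A\subset[-d,0]$ with $|A|=|I|$. Choose a set $F$ of positive colors such that $F=\varnothing$ or $[-\max(F),0]\subseteq A$.
\item[(2)] Starting from $(f,A)$, take steps at $n,n-1,\dots,1$. The resulting carrier must contain only negative colors.
\item[(3)] Reverse the signs of any subset of the carrier.
\item[(4)] Take steps at $-1,-2,\dots,-n$. The resulting carrier must be $A^F$.
\end{itemize}
Let $\fin(\pi)$ be the final coloring, let $\wt(\pi)$ be the product of the weights of the steps, and let
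\[
q^\pi:=\prod_{a\in I}q_{|a|}\Big/\prod_{a\in A\setminus -F}q_{|a|}\qquad\text{and}\qquad|\pi|:=\ell(\fin(\pi))+\deg q^\pi-\ell(f).
\]
\end{definition}

\begin{theorem}\label{main1}
For every symplectic flag variety $X$, every $k\in[1,d]$, and every coloring $f$, it holds in $QK_T(X)[t]$ that
\[
E(\cU_k)\star\cO^f=\sum_{\text{$\cU_k$-paths $\pi$ from $f$}}(-1)^{|\pi|}\,\wt(\pi)\,q^\pi\,\cO^{\fin(\pi)}.
\]
\end{theorem}

\subsection{A rule for quotient bundles}

In this subsection $d=1$ and $m:=m_1<n$, so $X$ is the symplectic Grassmannian $IG(m,2n)$.
(When $m=n$ we have $\cU_1^\perp=\cU_1$ and Theorem~\ref{main1} applies.)
Let $I:=\{-1,0\}$, and write $\bar h:=\cC-h$ for the carrier whose gap is $h$.
For $c\in[0,n]$, a \defn{$(c,h,h')$-walk} starts with the carrier $\bar h$, takes steps at $c,\dots,2,1$, arrives at a carrier containing $-1$, takes steps at $-1,-2,\dots,-c$, and ends with the carrier $\overline{h'}$.
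Its weight is the product of the weights of its steps.
With the convention $f(0)=f(n+1)=0$, define
\[
\des_c:=|\{j\in[c,n]:f(j)>f(j+1)\}|\qquad\text{and}\qquad\len_c:=\sum_{j=c}^n(2-|f(j)|).
\]

\begin{definition}\label{quot-def}
A \defn{$\cU_1^\perp$-path} $\pi$ from $f$ is one of the following.
\begin{itemize}
\item[(1)] An $(n,1,1)$-walk from $f$. It has $q^\pi=1$ and the weight of the walk.
\item[(2)] A choice of $c\in[1,n]$ and a color $r>f(c)$, together with a $(c-1,r,-f(c))$-walk from the map obtained by resetting $f(\pm c):=\pm r$.
It has $q^\pi=q_1$. Its weight is the weight of the walk times
$t^{2\des_c}u^{\len_c-2\des_c}(tY_c/u)^{\varepsilon}$,
where $\varepsilon=1$ if $f(c)\leq f(c+1)<r$ and $\varepsilon=0$ otherwise.
\item[(3)] An integer $j\in[1,\des_0-1]$. It has $\fin(\pi)=f$, $q^\pi=q_1$, and weight $t^{2j}u^{2n-m-2j}$.
\end{itemize}
\end{definition}

\begin{theorem}\label{main2}
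For $X=IG(m,2n)$ with $m<n$ and every coloring $f$, it holds in $QK_T(X)[t]$ that
\[
E(\cU_1^\perp)\star\cO^f=\sum_{\text{$\cU_1^\perp$-paths $\pi$ from $f$}}(-1)^{|\pi|}\,\wt(\pi)\,q^\pi\,\cO^{\fin(\pi)}.
\]
\end{theorem}

\subsection{Application to Schubert structure constants}

Setting every $Y_c=1$ turns the weight of a path into a monomial $t^{a(\pi)}u^{b(\pi)}$.
A path is \defn{trivial} if its carrier is always $I$.

\begin{corollary}\label{pieri-cor}
Let $\cE$ be one of the bundles in Theorems~\ref{main1} and \ref{main2}, with special classes $\cO_i$. Then in $QK(X)$ we have
\[
\cO_i\star\cO^f=\sum_{\text{nontrivial $\cE$-paths $\pi$ from $f$}}(-1)^{|\pi|-i}\binom{a(\pi)-1}{i-1-b(\pi)}\,q^\pi\,\cO^{\fin(\pi)}.
\]
All paths contributing to a given term have the same sign, so this sum is cancellation-free.
\end{corollary}

\begin{proof}
The sign depends only on $f$, $\fin(\pi)$, and $q^\pi$.
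Hence poles at $u=0$ of the weights $(u+1)^{a(\pi)}u^{b(\pi)}$ could not cancel, and so $b(\pi)\geq0$.
In view of \eqref{special-eq}, it remains to check that $a(\pi)\geq1$ when $\pi$ is nontrivial. The result then follows by expanding $t^au^b=t(u+1)^{a-1}u^b$.

If no step writes a larger color than it reads, then neither the maximum nor the sum of the carrier ever decreases.
For a $\cU_k$-path, the first fact forces $A\subseteq[-d,-1]$ and $F=\varnothing$, and the second then shows that nothing changes along the path.
The color $\max(A)$ is read at some point, so it is low and $A=I$.
The second fact also handles type (1) in Definition~\ref{quot-def}, and type (3) is clear.
In type (2), if $\des_c=\varepsilon=0$ then $f(c)=-1$ and $r=0$. The walk then goes from $\bar0$ to $\bar1$, which lowers the sum of the carrier.
\end{proof}

\begin{example}
Let $X=LG(2,4)$ and $q=q_1$, and record $f$ as $(f(1),f(2))$.
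The classes $1,\cO_1,\cO_2,[\cO_{\mathrm{pt}}]$ correspond to $(1,1),(-1,1),(1,-1),(-1,-1)$.
One $\cU_1$-path from $(-1,1)$ has $A=\{0\}$ and reverses no signs. Its four steps read $1,-1,0,-1$ and write $1,0,-1,-1$. It ends at $(1,1)$, with $q^\pi=q$ and weight $tY_1u$.
There are seven paths from $(-1,1)$ in all, and they give
\[
E(\cU_1)\star\cO_1=\cO_1-2t\,\cO_2+t^2[\cO_{\mathrm{pt}}]+(t+tu)\,q-t^2q\,\cO_1\quad\text{in }QK(X)[t].
\]
Thus $\cO_1\star\cO_1=2\cO_2-[\cO_{\mathrm{pt}}]-q+q\,\cO_1$ and $\cO_2\star\cO_1=[\cO_{\mathrm{pt}}]+q-q\,\cO_1$.
\end{example}

\subsection{Comparison with earlier results}

For the cohomology of symplectic Grassmannians, Pieri rules were found by Pragacz and Ratajski \cite{PR} for the subbundle and by Buch, Kresch, and Tamvakis \cite{BKT} for the quotient bundle.
The second paper also treats quantum cohomology, where the subbundle case is due to Leung and Li \cite{LL}.
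Li and Ravikumar \cite{LR} gave an equivariant rule, and Ravikumar \cite{Rav} gave a formula with signs in $K$-theory.
On the complete symplectic flag variety, Bergeron and Sottile \cite{BS} treated the Lagrangian special classes in cohomology.

In quantum $K$-theory, Pieri rules were proved for type A Grassmannians by Buch and Mihalcea \cite{BM}, and for Lagrangian and maximal orthogonal Grassmannians by Buch, Chaput, and Perrin \cite{BCP}, extending \cite{BR}.
For complete flags in type A, Naito and Sagaki \cite{NS} proved a rule conjectured by Lenart and Maeno, extending \cite{LS}.
Naito, Nguyen Duc, and Sagaki \cite{NNS} recently obtained an equivariant version.
For the remaining symplectic flag varieties, the closest results that we know concern multiplication by divisor classes and Seidel classes; see \cite{BPX,LNS}.
Theorem~\ref{main1} covers all of these varieties, and Theorem~\ref{main2} adds the second family of special classes on all symplectic Grassmannians.
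We do not treat orthogonal types, or quotient bundles when $d>1$.

Our weights come from the work of Lewis and Marberg \cite{LM} on the conjugate dual $K$-theoretic Schur functions $jp_{\nu/\lambda}$.
They showed that these are generating functions for shifted bar tableaux.
In one variable and with $\beta=1$, a strip of $i$ boxes that may be cut freely into bars contributes $tu^{i-1}$, and $jp_{\nu/\lambda}(t)$ packages the whole $K$-theoretic Pieri rule of the Lagrangian Grassmannian as in \eqref{special-eq}.
Their proof establishes a local symmetry of the combinatorial sum, with a separate analysis at the diagonal, and then identifies the sum by induction from a simple base case.
We keep the weights, and our proof has a similar outline. Our local symmetry exchanges two torus characters instead of two variables, and besides the diagonal there is a second boundary, which produces the quantum terms.

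Several other ideas are borrowed.
Expressing quantum $K$-theoretic multiplication by a transfer matrix goes back in type A to \cite{GK,RTV}.
Transfer matrices with two boundaries are due to Sklyanin \cite{Sk}, and the relations in Section~\ref{local-sect} are instances of the Yang--Baxter and reflection equations.
The use of the left Weyl group action follows \cite{Kato,MNS}.

\subsection{Outline}

Section~\ref{prelim-sect} shows that an operator commuting with an affine Weyl group action is a quantum multiplication.
Section~\ref{local-sect}, which is the combinatorial core of the paper, proves that our path operators commute with this action.
Section~\ref{der-sect} evaluates them on the unit class and deduces Theorems~\ref{main1} and \ref{main2}.

\section{Preliminaries}\label{prelim-sect}

Section~\ref{weyl-sect} contains the geometric input that we need. Sections~\ref{op-sect} and \ref{test-sect} turn steps into operators and give a test for commutation.
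We write $\chi(\mathsf P)$ for $1$ if the statement $\mathsf P$ holds and for $0$ otherwise. For a set $F$, the notation $F<p$ means that every element of $F$ is less than $p$.

\subsection{The affine Weyl group action}\label{weyl-sect}

Let $s_0=(-1,1)$, $s_j=(j,j+1)(-j,-j-1)$ for $0<j<n$, and $s_n=(-n,n)$.
The first $n$ of these generate the Weyl group $W$, and $s_n$ is the reflection in the highest root $\theta$.
They act on $R$ by $s_jY_c=Y_{s_j(c)}$.
Give $s_j$ a \defn{lower} and an \defn{upper} index: $(-1,1)$ for $j=0$, $(j,j+1)$ for $0<j<n$, and $(n,-n)$ for $j=n$.
Let $x_j:=Y_{\mathrm{lower}}/Y_{\mathrm{upper}}$. This is the character of the affine simple root $\alpha_j$ restricted to $T$.
We call $j$ a \defn{descent} of $f$ if $f(\mathrm{lower})>f(\mathrm{upper})$.

Let $\zeta:=t/u$, and extend scalars to $\KK:=\operatorname{Frac}(R)(\zeta,Q_1^{1/2},\dots,Q_d^{1/2})$, adjoining $\sqrt{-1}$ as well.
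Each $s_j$ acts on $\KK$ through the $Y_c$. Define $s_j$-semilinear operators by
\begin{equation}\label{S-geom}
S_j\cO^f:=\begin{cases}
x_j\cO^f+(1-x_j)\,q_{f(n)}^{-\chi(j=n)}\,\cO^{fs_j}&\text{if $j$ is a descent of $f$},\\
\cO^f&\text{otherwise}.
\end{cases}
\end{equation}
For $j<n$ these give the usual left action of $W$ on $K_T(X)$ \cite[\S5]{MNS}.

Let $W_{\mathrm{af}}$ be the affine Weyl group. Write $\sigma_0,\dots,\sigma_n$ for its simple reflections and $\tau_\lambda$ for its translations, so that $\sigma_j=s_j$ for $j<n$ and $\sigma_n=\tau_{\theta^\vee}s_n$.
Let $W^0$ be the set of minimal coset representatives for $W_{\mathrm{af}}/W$.
The equivariant $K$-homology ring $\LL$ of the affine Grassmannian of $Sp_{2n}$ has an $R$-basis of structure sheaf classes $\cO_y$ for $y\in W^0$, with $\cO_{\mathrm{id}}=1$.
We use two known results.

\begin{theorem}[Lam, Schilling, and Shimozono \cite{LSS}]\label{lss-thm}
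The ring $\LL$ is an $R$-subalgebra of the group algebra of the translations over $\operatorname{Frac}(R)$. It is stable under the action $(\tau_\lambda w)\cdot(a\tau_\mu)=w(a)\tau_{\lambda+w\mu}$.
One has $\sigma_j\cO_y=x_j\cO_y+(1-x_j)\cO_{\sigma_jy}$ if $y<\sigma_jy\in W^0$, and $\sigma_j\cO_y=\cO_y$ otherwise.
\end{theorem}

\begin{theorem}[Kato \cite{Kato,Kato2}; Chow and Leung \cite{CL}]\label{kato-thm}
There is an $R$-algebra homomorphism $\Phi:\LL\to QK_T(X)[Q_1^{-1},\dots,Q_d^{-1}]$ with $\Phi(\cO_{w\tau_\lambda})=Q^\lambda\cO^{f_0w^{-1}}$ for all $w\tau_\lambda\in W^0$.
Here $Q^\lambda$ is the monomial of the image of $\lambda$ in $H_2(X)$.
\end{theorem}

\begin{proposition}\label{unique-prop}
A $\KK$-linear operator $Z$ that commutes with $S_0,\dots,S_n$ is quantum multiplication by $Z(1)$.
\end{proposition}

\begin{proof}
We first check that $\Phi\sigma_j=S_j\Phi$. Let $y=w\tau_\lambda\in W^0$ and $f=f_0w^{-1}$.
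Write $y^{-1}\alpha_j=\gamma+i\delta$, where $\gamma$ is a finite root and $\delta$ is the null root.
Since $y$ preserves the sign of every finite root and $y\gamma=\alpha_j-i\delta$, we have $\gamma<0$ if and only if $i>0$. This holds if and only if $y<\sigma_jy\in W^0$.
Moreover $\sigma_jy=s_jw\tau_{\lambda+\chi(j=n)\gamma^\vee}$.
If $\gamma$ is a negative root of the Levi subgroup defining $X$, then $\Phi(\cO_{\sigma_jy})=\Phi(\cO_y)$.
The root $\gamma$ is any other negative root precisely when $j$ is a descent of $f$, and for $j=n$ we then have $Q^{\gamma^\vee}=q_{f(n)}^{-1}$.
Comparing Theorem~\ref{lss-thm} with \eqref{S-geom} proves the claim.

In $\LL$, each $\sigma_j$ with $j<n$ is multiplicative, while $\sigma_n(ab)=\sigma_n(a)\,s_n(b)$ with $s_n\in W$.
The image of $\Phi$ spans over $\KK$, because $w\tau_\lambda\in W^0$ for every $w$ when $\lambda$ is strictly antidominant.
Hence multiplication by any $W$-invariant class commutes with all the $S_j$.
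This applies to $Z(1)$, since $1$ is $W$-invariant.
The kernel of $Z-Z(1)\star$ is therefore stable under all the $S_j$, and it contains $1$.
By induction on length it contains every $\Phi(\cO_y)$, so it is the whole space.
\end{proof}

It is convenient to absorb signs. Let $[f]:=(-1)^{\ell(f)}\cO^f$ and $\hat q_p:=(-1)^{\deg q_p}q_p$.
A descent $j<n$ has $\ell(fs_j)=\ell(f)-1$. If $f(n)=p>0$, then counting roots gives
$\ell(fs_n)-\ell(f)=|\{c:-p<f(c)\leq p\}|=\deg q_p-1$. So at a descent, \eqref{S-geom} becomes
\begin{equation}\label{S-comb}
S_j[f]=x_j[f]+(x_j-1)\,\hat q_{f(n)}^{\,-\chi(j=n)}\,[fs_j].
\end{equation}
We use the same formulas to define $S_j$ on the $\KK$-span of symbols $[f]$ indexed by all odd maps $\langle n\rangle\to\cC$.
Let $\bar S_j$ be the operator obtained by omitting the factor $\hat q$.

\subsection{Carrier operators}\label{op-sect}

Let $z_c:=\zeta Y_c$, and let $f_{c\to r}$ be the result of resetting $f(\pm c):=\pm r$. With $p=f(c)$, define
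\[
L_c([f]\otimes A):=\begin{cases}
(z_c-1)\,[f]\otimes A&\text{if $p$ is low},\\
\sum_{r\in A+p}z_c^{\chi(r>p)}\,[f_{c\to r}]\otimes(A+p-r)&\text{if $p$ is active},\\
0&\text{if $p$ is blocked}.
\end{cases}
\]
The weight of a step in Definition~\ref{step-def} is its coefficient in $L_c$ times $u^{\chi(p\in I)}$.
If $M$ is an operator on the span of these tensors, then $M^{A\to A'}$ denotes its matrix entry between two carriers, which acts on the span of the $[f]$.
We let $S_j$ act on the first tensor factor.

\subsection{A test for commutation}\label{test-sect}

Fix $j$, and from now on let $z_1$ and $z_2$ denote the parameters $z_c$ of its lower and upper index. Thus $x_j=z_1/z_2$, and $s_j$ exchanges $z_1$ and $z_2$.
Suppose $M$ is a linear operator that involves only these two parameters and the colors of these two indices.
Given an unordered pair of colors, write $e_+$ for the arrangement in which the lower index has the weakly smaller color. Write $e_-$ for the other arrangement, if there is one.
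We use $v_\pm$ in the same way for the output of $M$.

By \eqref{S-comb}, the vectors $e_+$ and $z_1(e_++e_-)$ are fixed by $\bar S_j$.
Therefore $M$ commutes with $\bar S_j$ if and only if $Me_+$ and $z_1(Me_++Me_-)$ are always $\bar S_j$-invariant. Only the first condition is imposed when the two colors are equal.
Call a pair of vectors $(a,b)$ \defn{balanced} if $a$ and $z_1(a+b)$ are invariant.

\begin{lemma}\label{bal-lem}
The following pairs are balanced:
\[
\begin{aligned}
\B_1&:=(v_+,\ v_-), &\B_5&:=((z_1-1)v_++z_1v_-,\ (z_2-1)v_-),\\
\B_2&:=(0,\ v_++v_-), &\B_6&:=(z_1(v_++v_-),\ z_2v_-),\\
\B_3&:=(0,\ z_2v_+), &\B_7&:=(z_2(z_1-1)v_++z_1v_-,\ z_1(z_2-1)v_-).\\
\B_4&:=(v_+,\ (z_2-1)v_+),
\end{aligned}
\]
So are their combinations with coefficients symmetric in $z_1,z_2$, and so is $(0,z_2v)$ for any invariant $v$.
\end{lemma}

\begin{proof}
A vector $av_++bv_-$ is invariant when $b/z_1$ and $a-b$ are symmetric. Each claim follows by substitution.
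\end{proof}

\section{Exchange relations for carriers}\label{local-sect}

We prove here that each part of a path has a local symmetry.
In each proof we sort the terms of $(Me_+,Me_-)$ by final carrier and unordered pair of output colors, and recognize each piece from Lemma~\ref{bal-lem}.
We display only the colors that can change.

\subsection{Adjacent steps}

\begin{lemma}\label{yb-lem}
For $0<j<n$, the operators $L_jL_{j+1}$ and $L_{-j-1}L_{-j}$ commute with $S_j$.
\end{lemma}

\begin{proof}
We could equally have called $-j-1$ and $-j$ the lower and upper indices of $s_j$, so it is enough to treat $M=L_jL_{j+1}$.
Write $[a,b]$, in this proof only, for the colors of $j$ and $j+1$, so that $b$ is read first.
Fix a carrier $A$ and colors $p\leq p'$, and let $e_+=[p,p']$ and $e_-=[p',p]$.

\emph{Case 1: $p$ is low for $A$, or $p=p'$.}
If $p'$ is low then $M$ acts by $(z_1-1)(z_2-1)$, and if $p'$ is blocked then $M$ acts by zero.
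Suppose $p'$ is active and let $C=A+p'$.
For the carrier $C-r$, the color $p$ is low if $r>p$, active if $r=p$, and blocked if $r<p$. Hence
\[
Me_+=\sum_{r\in C}z_1^{\chi(r>p)}[r,p]\otimes(C-r)+\sum_{r\in C,\ r>p}z_2^{\chi(r>p')}(z_1-1)[p,r]\otimes(C-r).
\]
If $p<p'$ then $Me_-=(z_2-1)\sum_{r\in C}z_1^{\chi(r>p')}[r,p]\otimes(C-r)$.
We get $\B_4$ for $r\leq p$, $\B_5$ for $p<r\leq p'$, and $\B_7$ for $r>p'$. If $p=p'$ we get the first entries of these pairs.

\emph{Case 2: $p<p'$ and $p$ is blocked.}
Then $Me_-=0$. A step reading $p'$ cannot raise the gap or lower the maximum of the carrier, so $p$ remains blocked and $Me_+=0$.

\emph{Case 3: $p<p'$, $p$ is active, and $p'>\max(A)$.}
Let $G=A+p+p'$. After a step that reads $p'$ and writes $b$, the color $p$ is active if $b>p$ and blocked otherwise.
After a step that reads $p$, the color $p'$ exceeds the maximum. Summing over distinct $a,b\in G$, we find
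\[
Me_+=\sum_{b>p}z_1^{\chi(a>p)}[a,b]\otimes(G-a-b),\qquad
Me_-=\sum_{b\neq p'}z_2^{\chi(b>p)}[a,b]\otimes(G-a-b).
\]
For output colors $r<r'$, let $\varepsilon=\chi(r'\neq p')$.
We get $\B_2$ if $r'\leq p$, $\B_1+\varepsilon\B_3$ if $r\leq p<r'$, and $\B_6+\varepsilon\B_3$ if $p<r$.

\emph{Case 4: $p<p'\leq\max(A)$ and $p$ is active.}
Then $p'$ is blocked and $Me_+=0$. We have now shown that $Me_+$ is invariant in all cases.
Let $C=A+p$ and $p''=\max(C)$. If the step reading $p$ writes some $r\leq p$, then $p'$ is still blocked. Therefore
\[
Me_-=z_2\sum_{r\in C}L_j([p',r]\otimes(C-r))=z_2\,M([p',p'']\otimes(C-p'')).
\]
Since $p'\leq p''$, this is $z_2$ times an invariant vector.
\end{proof}

\subsection{The inner boundary}

In this subsection and the next, all carriers have at most $d$ elements. Thus no carrier contains $[-d,0]$.
It follows that a nonnegative color is never low, and is active exactly when it exceeds the maximum of the carrier.

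Define $K(A):=\sum_{F\subseteq -A}A^F$ if $A\subseteq[-d,-1]$, and $K(A):=0$ otherwise.

\begin{lemma}\label{inner-lem}
The operator $M=L_{-1}KL_1$ commutes with $S_0$.
\end{lemma}

\begin{proof}
Write $[a]$ for the color of $1$. Then $e_+=[p]$ and $e_-=[-p]$ with $p>0$, and likewise $v_\pm=[\pm l]$.
A step at $-1$ that reads an active color $a$ with the carrier $C-a$ produces
\[
\Sigma(C,a):=\sum_{\rho\in C}z_1^{\chi(\rho>a)}[-\rho]\otimes(C-\rho).
\]
Suppose first that the initial carrier has $A\subseteq[-d,-1]$.
A step at $1$ that reads a color $p\geq0$ must write it again, or else $K$ gives zero.
The following step then reads $-p$ with a carrier $A^F$.
For $p=0$ only $F=\varnothing$ survives, and $M[0]=\Sigma(A+0,0)$ is invariant. Now let $p>0$.

\emph{Case 1: $-p$ is blocked for $A$.} It is then blocked for every $A^F$, and $Me_\pm=0$.

\emph{Case 2: $-p$ is low for $A$.}
For $A^F$, the color $-p$ is low if $F<p$, active if $\max(F)=p$, and blocked otherwise. The color $p$ is active if and only if $F<p$.
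With $C=A+p$ and $F\subseteq -A$, we obtain
\[
Me_+=\sum_{F<p}\Bigl((z_1-1)[p]\otimes A^F+\Sigma(C^F,-p)\Bigr),\qquad
Me_-=(z_2-1)\sum_{F<p}\Sigma(C^F,p).
\]
The terms with final carrier $A^F$ give $\B_5$, and those with $\rho\leq-p$ give $\B_4$.
For $l<p$ and $l\notin F$, the carrier $C^F-(-l)=C^{F+l}-l$ arises from both $F$ and $F+l$. Together these terms give
\[
(z_1(v_++v_-),\ (z_2-1)(v_++v_-))=\B_6+\B_3-\B_2 .
\]

\emph{Case 3: $-p$ is active for $A$.}
Let $C=A+(-p)$. The color $-p$ is active for $A^F$ if $F<p$ and is blocked otherwise.
In $Me_-$, the first step writes some $-l\in C$, and the second step requires $l$ to exceed all the colors made positive by $K$.
Adding $l$ to that set of colors, we obtain sums over $F\subseteq -C$:
\[
Me_+=\sum_{F<p}\Sigma(C^F,-p),\qquad
Me_-=\sum_{F\neq\varnothing}z_2^{\chi(F<p)}\,\Sigma(C^F,\max(F)).
\]
For $l\notin F$, the carrier $C^F-(-l)$ appears with $v_+$ from $F$ and with $v_-$ from $F+l$. Let $\varepsilon=\chi(F\neq\varnothing)$.
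We get $\B_6+\varepsilon\B_3$ if $F+l<p$, $\B_1+\varepsilon\B_3$ if $F<p\leq l$, and $\B_2$ otherwise.

Finally suppose that $A$ contains a nonnegative color. Then $M[p]=0$ for $p\geq0$.
Also $M[-p]=0$ unless $-p=\gap(A)$ and $A$ contains exactly one nonnegative color $l$, which the first step writes.
In that event $Me_-=z_2\,M([l]\otimes(A+(-p)-l))$, which is $z_2$ times an invariant vector by the previous cases.
\end{proof}

\subsection{The outer boundary}

For $G\subset[-d,0]$, let $\nu(G)$ be the least $\nu\geq0$ with $-\nu\notin G$.
The pairs $(A,F)$ in Definition~\ref{sub-def} are those with $F<\nu(A)$.
The first and last steps of a path act on the same color, so we fix the carriers $A_1$ after the first step and $A_2$ before the last step, and define
\[
N:=\sum_{(A,F)}L_{-n}^{A_2\to A^F}L_n^{A\to A_1}.
\]

\begin{lemma}\label{outer-lem}
For all $A_1$ and $A_2$, the operator $N$ commutes with $\bar S_n$.
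\end{lemma}

\begin{proof}
Write $[a]$ for the color of $n$. Now $e_\pm=[\mp p]$ and $v_\pm=[\mp l]$, and the step at $n$ has parameter $z_1$.
We classify the terms of $N[a]$ by the color $r$ that this step writes.

\emph{Exchanges.} Suppose $r\neq a$. Then $r\leq0$, $A=G+r$, and $A_1=G+a$ for some $G\subset[-d,0]$. Let $\nu=\nu(G)$.
A \defn{presentation} is a pair $(F,\rho)$ with $F<\nu$, $\rho\notin G^F$, and $A_2=G^F+\rho$.
The last step reads $-r\geq0$, which must exceed $\max(A_2)$, and it has coefficient $1$.
Either it writes $-r$ again, or $-r$ becomes the maximum of the final carrier, which forces $r=-\nu$.
These two possibilities give the following terms.
\begin{itemize}
\item[(E1)] A presentation with $\rho<0$ and $\rho\notin G$ contributes $z_1^{\chi(\rho>a)}[\rho]$ if $a$ is active for $G+\rho$.
\item[(E2)] A presentation with $\rho<\nu$ contributes $z_1^{\chi(-\nu>a)}[-\rho]$ if $a$ is active for $G+(-\nu)$.
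\end{itemize}
All presentations have the same value of $l=|\rho|$. If any exists, then exactly one of the following holds.
\begin{itemize}
\item[(i)] There is one presentation, and it has $\rho=-l<0$ and $\rho\notin G$.
\item[(ii)] We have $0<l<\nu$ and $\pm l\in A_2$. There are two presentations, with $\rho=\pm l$, and neither qualifies for (E1).
\item[(iii)] There is one presentation, and it has $\rho\geq\nu$.
\end{itemize}
Apart from the activity conditions and the powers of $z_1$, the terms (E1) and (E2) thus add up to $v_++v_-$ in cases (i) and (ii), and to zero in case (iii).

\emph{Other terms.} Suppose $r=a$, so that $A=A_1\subset[-d,0]$.
If $a\leq0$, then the last step also writes the color that it reads.
Otherwise we would have $[a,0]\subseteq A$ with $a$ low, so that $[-d,0]\subseteq A$.

For $a=0$, (E2) cannot occur, since $0\in G+(-\nu)$. The remaining terms are $[0]$ and vectors $v_+$, with coefficient $1$. So $N[0]$ is invariant.
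Now take $a=\mp p$ with $p>0$. Both $Ne_\pm$ vanish outside the following three cases.

\emph{Case 1: $A_1=G+p$ with $G\subset[-d,0]$.}
Here $Ne_+=0$, and $Ne_-$ consists of exchanges with coefficient $1$. We get $\B_2$ or zero.

\emph{Case 2: $A_1\subset[-d,0]$ and $-p\notin A_1$.}
Neither step changes anything, so $A_2=A_1^F$ with $F<\nu(A_1)\leq p$.
We have $Ne_+=e_+$ if $-p$ is active for $A_1$, and $Ne_-=e_-$ if $-p$ is active for $A_1^F$. Otherwise these vectors are zero.
The two conditions agree: if $F\neq\varnothing$, then both carriers contain $0$ and have the same gap. We get $\B_1$ or zero.

\emph{Case 3: $A_1=G+(-p)$ with $G\subset[-d,0]$.}
In $Ne_-$, the first step changes nothing, and the last step reads $-p$ and produces some $A_1^F$.
We claim that $F<p$. If $b=\max(F)\geq p$, then $b\in A_2$, so $-p\leq\gap(A_2)$. Since $-b\notin A_1^F$, the last step must write $-b$.
Then $A_1$ contains every color below $-b$ as well as $[-b,0]$, which is impossible.
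So $F<\nu$, and the terms of $Ne_-$ are also indexed by presentations.
\begin{itemize}
\item[(E3)] A presentation with $\rho=-p$ contributes $(z_2-1)[p]$ if $-p$ is low for $A_2$. One with $\rho\neq-p$ contributes $z_2^{\chi(\rho>-p)}[-\rho]$ if $-p$ is active for $A_2$.
\end{itemize}

Suppose $-p$ is not low for $A_1$, so that $G$ omits a color below $-p$.
Then $Ne_+$ has only terms (E1), and the conditions in (E1) and (E3) each force $\rho<-p$.
As $F<p$, the color $-p$ is active for $G+\rho$ if and only if it is active for $G^F+\rho$. We get $\B_1$ or zero.

Suppose instead that $-p$ is low for $A_1$. Then $p>\nu$, and every presentation has $\rho\geq-p$.
If $\rho=-p$, then $Ne_+$ consists of $(z_1-1)v_+$, from two steps that change nothing, and $z_1v_-$, from (E2). Together with (E3) this gives $\B_5$.
If $\rho>-p$, then $-p$ is the gap of each carrier named in (E1), (E2), and (E3), so all the activity conditions hold.
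We get $\B_6$ in case (i), $\B_6+\B_3$ in case (ii), and $\B_3$ in case (iii).
\end{proof}

\subsection{Boundaries for quotient bundles}\label{gap-sect}

Now let $d=1$ and consider the carriers $\bar h$. For $\bar h$, a color is low, active, or blocked according as it is less than, equal to, or greater than $h$.
A step that reads $h$ and writes $r$ produces the carrier $\bar r$.
Let $K$ fix $\bar0$ and $\bar1$ and send $\overline{-1}$ to zero. Put $\eta:=\zeta^2-1$ and define
\[
\kappa(1,1):=\eta,\qquad\kappa(h,-h):=\zeta^{2\chi(h>0)}\ \text{ for }h\in\cC,\qquad\kappa(h,h'):=0\ \text{ otherwise}.
\]

\begin{lemma}\label{gap-lem}
The operator $M=L_{-1}KL_1$ commutes with $S_0$. For all $h_1$ and $h_2$, the operator
$N=\sum_{h,h'}\kappa(h,h')\,L_{-n}^{\overline{h_2}\to\overline{h'}}L_n^{\bar h\to\overline{h_1}}$ commutes with $\bar S_n$.
\end{lemma}

\begin{proof}
Let $\Sigma=\sum_\rho z_1^{\chi(\rho>0)}[-\rho]\otimes\bar\rho$. The nonzero values of $M$ are
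\[
\begin{aligned}
M([1]\otimes\bar1)&=(z_1-1)[1]\otimes\bar1+\Sigma,& M([-1]\otimes\bar1)&=(z_2-1)\textstyle\sum_\rho[-\rho]\otimes\bar\rho,\\
M([0]\otimes\bar1)&=(z_1-1)(z_2-1)[0]\otimes\bar1,& M([0]\otimes\bar0)&=z_2(z_1-1)[1]\otimes\bar1+\Sigma,
\end{aligned}
\]
along with $M([-1]\otimes\overline{-1})=z_2M([1]\otimes\bar1)$.
The first row consists of $\B_4$ and $\B_5$, and the vectors in the second row are invariant.

In $N$ we have $z_1z_2=\zeta^2$. The operator vanishes if $h_1+h_2<0$. Otherwise, listing the at most three terms of each value gives the following table.
\[
\begin{array}{c|c|c}
(h_1,h_2)&(Ne_+,Ne_-)&N[0]\\\hline
(-1,1)&\B_1+\eta\B_2&[0]\\
(0,0)&\zeta^2\B_1+\eta\B_3&[0]\\
(1,-1)&\zeta^2\B_1+\eta\B_3&\zeta^2[0]\\
(0,1)&\eta\B_4\text{ with }v_+=[0]&0\\
(1,0)&0&\eta\,(z_2(z_1-1)v_++z_1v_-)\\
(1,1)&\eta\B_5&\eta\,(z_1-1)(z_2-1)[0]
\end{array}
\]
For instance, when $(h_1,h_2)=(1,1)$ we have $Ne_+=(z_1-1)(\eta v_++\zeta^2v_-)+z_1(z_2-1)v_-$, which equals $\eta\,((z_1-1)v_++z_1v_-)$.
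Every pair in the table is balanced and every value of $N[0]$ is invariant.
\end{proof}

\subsection{Assembling the relations}

For $c\in[0,n]$, let $P_c:=L_{-c}\cdots L_{-1}KL_1\cdots L_c$.
Let $\hat q^{A,F}$ be the monomial $q^\pi$ of Definition~\ref{sub-def} with each $q_p$ replaced by $\hat q_p$.
In the settings of Theorems~\ref{main1} and \ref{main2}, respectively, define
\[
Z_{\mathrm{sub}}:=\sum_{(A,F)}\hat q^{A,F}P_n^{A\to A^F}\qquad\text{and}\qquad
Z_{\mathrm{quot}}:=\eta\,P_n^{\bar1\to\bar1}+\hat q_1\sum_h\kappa(h,-h)\,P_n^{\bar h\to\overline{-h}}.
\]
Steps and sign reversals preserve the multiset of absolute values of $f(1),\dots,f(n)$ and the elements of the carrier.
So both operators preserve the span of the colorings.

\begin{theorem}\label{commute-thm}
The operators $Z_{\mathrm{sub}}$ and $Z_{\mathrm{quot}}$ commute with $S_0,\dots,S_n$.
\end{theorem}

\begin{proof}
The operator $L_c$ commutes with $S_j$ if $s_j(c)=c$, and $K$ commutes with every $S_j$.
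So for $j<n$, the operator $P_n$ commutes with $S_j$ by Lemmas~\ref{yb-lem}, \ref{inner-lem}, and \ref{gap-lem}.

For $j=n$, let $\mu(A):=\prod_{a\in A}\hat q_a$, and choose square roots with $\hat q_{-a}^{1/2}=\hat q_a^{-1/2}$.
In both operators, the monomial in $\hat q$ attached to an initial carrier $A$ and a final carrier $A'$ is $(\mu(A)\mu(A'))^{1/2}/\mu(I)$.
Suppose the steps at $n$ and $-n$ change the color of $n$ from $a$ to $r$ and then to $a'$. Then
\[
\mu(A_1)=\mu(A)\,\hat q_a/\hat q_r\qquad\text{and}\qquad\mu(A')=\mu(A_2)\,\hat q_{a'}/\hat q_r,
\]
so our monomial is $(\hat q_{a'}/\hat q_a)^{1/2}$ times a factor that depends only on $A_1$ and $A_2$.
Let $D[f]:=\hat q_{f(n)}^{1/2}[f]$. Each of our operators is then a linear combination, with coefficients fixed by $s_n$, of products $DND^{-1}\cdot P_{n-1}^{A_1\to A_2}$.
The second factor does not involve the color of $n$ or $Y_n$.
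The first commutes with $D\bar S_nD^{-1}=S_n$ by Lemmas~\ref{outer-lem} and \ref{gap-lem}.
\end{proof}

\section{Derivations of the Pieri rules}\label{der-sect}

By Proposition~\ref{unique-prop} and Theorem~\ref{commute-thm}, both of our operators are quantum multiplications. It remains to find out by which classes.

\subsection{Base cases}

Let $(\cE,Z)$ be either $(\cU_k,Z_{\mathrm{sub}})$ or $(\cU_1^\perp,P_n^{\bar1\to\bar1})$, and let $N$ be the rank of $\cE$.
Let $c_1>\dots>c_N$ be the indices with $f_0(c)\in I$, and let $c_0$ be the next larger index.
Write $g_i$ for the coloring with $\cO^{g_i}=\cO_i$.

\begin{proposition}\label{base-prop}
One has
\[
Z(1)=\prod_{j=1}^N(z_{c_j}-1)+\sum_{i=1}^N z_{c_i}\prod_{j>i}(z_{c_j}-1)\,[g_i]=u^{-N}E(\cE).
\]
In particular, \eqref{special-eq} holds.
\end{proposition}

\begin{proof}
We first show that a $\cU_k$-path from $f_0$ has $A=I$.
Its steps at $n,\dots,1$ read weakly decreasing nonnegative colors.
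If one of these colors entered the carrier, then the next step would be blocked or the condition in Definition~\ref{sub-def}(2) would fail.
So these steps change nothing, $A\subseteq[-d,-1]$, and $F=\varnothing$.
The remaining steps read weakly decreasing colors, including every negative color.
If $A\neq I$, then $\gap(A)<\max(A)$. Until the color $\max(A)$ is read, the gap cannot rise and the maximum cannot fall. So that color is blocked, a contradiction.

In both settings we are left with paths that begin and end with the carrier $I$.
The trivial path gives the first term.
In any other path, the carrier first changes when a color $b\notin I$ enters it. The next color read is blocked unless it belongs to $I$.
So the change occurs at $c_0$, or at the sign reversal when $m_k=n$, and the new gap must be the color read at $c_1$.

From then on, as long as the carrier differs from $I$, its gap must equal the next color read.
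Indeed, these colors weakly decrease, so a smaller gap would block the next step and a larger gap could never be filled.
Hence for some $i$, each step at $c_j$ with $1\leq j<i$ writes the color that is read at $c_{j+1}$, the step at $c_i$ writes $b$, and all later colors are low.
This path has coefficient $z_{c_i}\prod_{j>i}(z_{c_j}-1)$.

Its final coloring is the least one that satisfies the incidence condition defining $\cO_i$.
For $\cU_k$, it arises from $f_0$ by moving the color of $c_j$ to $c_{j-1}$ for $j\in[1,i]$ and the color of $c_0$ to $c_i$, with the opposite changes at the opposite indices. (When $m_k=n$, only the steps at $c_1,\dots,c_i$ are performed.)
For $\cU_1^\perp$, it is the least coloring in which $-c_i$, the $(m+i)$th smallest index, has color $-1$.
This proves the first equality.

The class $Z(1)$ is $W$-invariant, because $Z$ commutes with $S_0,\dots,S_{n-1}$. So is $u^{-N}E(\cE)$.
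Both restrict to $\prod_j(\zeta Y_{c_j}-1)$ at the fixed point $f_0$, and $W$ permutes the fixed points transitively. Hence the two classes are equal.
Setting $Y_c=1$, so that $z_c-1=1/u$, gives \eqref{special-eq}.
\end{proof}

\subsection{Tautological subbundles}

\begin{proof}[Proof of Theorem~\ref{main1}]
Combining Proposition~\ref{unique-prop}, Theorem~\ref{commute-thm}, and Proposition~\ref{base-prop} gives
$E(\cU_k)\star[f]=u^{m_k}Z_{\mathrm{sub}}[f]$.
The terms of $Z_{\mathrm{sub}}[f]$ are indexed by the $\cU_k$-paths from $f$. So it suffices to check that exactly $m_k$ steps of each path read a color in $I$.

For $c>0$, the step at $-c$ reads a color in $I$ if and only if the step at $c$ wrote a color that is at least $k$.
The carrier has no positive elements before the step at $n$ or after the step at $1$.
Hence the steps at $n,\dots,1$ write as many colors $\geq k$ as they read.
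The number we want is therefore $|\{c>0:|f(c)|\geq k\}|=m_k$.
Rewriting $[f]$ and $\hat q$ in terms of $\cO^f$ and $q$ produces the sign $(-1)^{|\pi|}$.
\end{proof}

\subsection{Quotient bundles}

Here we must divide $Z_{\mathrm{quot}}$ by $\eta$ without losing positivity.
Write $P_c^{h,h'}$ for $P_c^{\bar h\to\overline{h'}}$, and for a color $a$ let
\[
D_c(a):=\sum_h\zeta^{2\chi(h>a)}P_c^{h,-h}.
\]
Then $Z_{\mathrm{quot}}=\eta P_n^{1,1}+\hat q_1D_n(0)$ and $D_0(a)=\zeta^{2\chi(0>a)}$.

\begin{lemma}\label{peel-lem}
If $c\in[1,n]$ and $p=f(c)$, then
\[
D_c(a)[f]=\zeta^{2\chi(p>a)}\Bigl(D_{c-1}(p)[f]+\eta\sum_{r>p}z_c^{\chi(p\leq a<r)}P_{c-1}^{r,-p}[f_{c\to r}]\Bigr).
\]
\end{lemma}

\begin{proof}
Consider the steps at $c$ and $-c$ in a term of $P_c^{h,-h}[f]$. They cannot both read low colors, as this would require $p<h$ and $-p<-h$.

If both read active colors, then $h=p$. The first step writes some $r$, the second writes $-p$, and their coefficient is $(z_cz_{-c})^{\chi(r>p)}=\zeta^{2\chi(r>p)}$. These terms give $\zeta^{2\chi(p>a)}D_{c-1}(p)[f]$.

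Every other term is a multiple of $P_{c-1}^{r,-p}[f_{c\to r}]$ for some $r>p$.
Either $h=p$ and only the first color read is active, or $h=r$ and only the second is. The total coefficient is
\[
\zeta^{2\chi(p>a)}z_c(z_{-c}-1)+\zeta^{2\chi(r>a)}(z_c-1).
\]
This equals $\zeta^2\eta$ if $a<p$, equals $z_c\eta$ if $p\leq a<r$, and equals $\eta$ if $r\leq a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $Z:=(Z_{\mathrm{quot}}-\hat q_1\zeta^2)/\eta$. This operator commutes with every $S_j$ by Theorem~\ref{commute-thm}.
We have $\des_0\geq1$, since the sequence $f(0),\dots,f(n+1)$ is not constant and begins and ends with $0$.
Iterating Lemma~\ref{peel-lem} now gives
\begin{equation}\label{Z-eq}
Z[f]=P_n^{1,1}[f]+\hat q_1\sum_{c=1}^n\sum_{r>f(c)}\zeta^{2\des_c}z_c^{\varepsilon}\,P_{c-1}^{r,-f(c)}[f_{c\to r}]+\hat q_1\sum_{j=1}^{\des_0-1}\zeta^{2j}[f],
\end{equation}
with $\varepsilon$ as in Definition~\ref{quot-def}.

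For $f=f_0$ we have $\des_0=1$, so the last sum is empty.
The middle sum also vanishes. Indeed, it requires $f_0(c)=0$ and $r=1$, and a walk that starts with $\bar1$ and reads only zeros cannot end with $\bar0$.
Thus $Z(1)=P_n^{1,1}(1)$, and Propositions~\ref{unique-prop} and \ref{base-prop} give $E(\cU_1^\perp)\star[f]=u^{2n-m}Z[f]$.

It remains to distribute the factor $u^{2n-m}=u^{\len_1}$.
In a $(c,h,h')$-walk with $h\geq0$, the carrier contains $-1$ both before the step at $c$ and after the step at $1$.
So these steps write the color $-1$ as often as they read it.
The number of steps in the whole walk that read a color in $I$ is therefore
\[
\sum_{j=1}^c\bigl(\chi(f(j)\neq1)+\chi(f(j)\neq-1)\bigr)=\sum_{j=1}^c(2-|f(j)|).
\]
After multiplication by $u^{2n-m}$, the three parts of \eqref{Z-eq} thus become the sums over the three types of paths in Definition~\ref{quot-def}, with the stated weights.
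The signs arise as in the proof of Theorem~\ref{main1}.
\end{proof}

\end{document}
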